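# Self-dual lattices and Hecke operators on Hilbert–Siegel modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caulk and Walling expressed the Fourier coefficients of the Hecke images of a Hilbert–Siegel modular form as sums over lattices. We give a short proof of their theorem, for every totally real field, degree, weight, ideal class character and prime. Each Hecke operator is written as a sum over self-dual symplectic lattices. These lattices are graphs of symmetric matrices, and one interchange of summation then evaluates the character sums.

## 1. Introduction.

The Fourier coefficients of a Siegel modular form can be indexed by even integral lattices. A Hecke operator at $p$ then replaces the coefficient at $\Lambda$ by a weighted sum of coefficients at nearby lattices. For $T(p)$ such a formula goes back to Maass [7]. Hafner and Walling [5] found combinations $\widetilde T_j(p^2)$ of the remaining generators for which the weights count totally isotropic subspaces. Caulk and Walling [3] extended this to totally real fields, where lattices need not be free and a character $\chi$ of the class group enters.

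The proof in [3] follows that in [5]. A four-step matrix reduction produces coset representatives, indexed by a lattice, an auxiliary subspace, and a symmetric matrix with an invertible block. This needs a lemma on completing symmetric coprime pairs. A bijection for degenerate symmetric matrices then assembles the incomplete character sums into complete ones. The representatives over $\mathbb Q$ are made fully explicit in [10], and the same completion of character sums is applied to theta series in [4]. We know of no other proof over a general totally real field.

The proof below needs neither the reduction, nor the lemma on coprime pairs, nor the bijection. After recalling the definitions in §2, we show in §3 that a form $F$ with character $\chi$ gives an equivariant function of symplectic lattices. This disposes of the class group. In §4 we write the Hecke operators as sums over self-dual lattices, and we list these lattices for all the $T_\ell(\mathcal P^2)$ at once. The index $\ell$ is recovered from the corank of one symmetric matrix, and the weight given to $T_\ell(\mathcal P^2)$ in $\widetilde T_j(\mathcal P^2)$ counts subspaces containing the columns of that matrix. In §5 we move the sum over these subspaces to the outside, and find that $F|\widetilde T_j(\mathcal P^2)$ has coefficient
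$$\sum_{\mathcal P\Lambda\subseteq\Omega\subseteq\mathcal P^{-1}\Lambda}N(\mathcal P)^{E_j}\chi(\mathcal P)^{e_j}\alpha_j(\Omega,\Lambda)\,c_F(\Omega^{\mathcal J})$$
at $\Lambda^{\mathcal J}$ (Theorem 5.2). The formula for $T(\mathcal P)$ comes from the same list. Its statement in [3] has a misprint, which we explain after the theorem. In §6 we prove the transitivity lemma used in §4.

The ingredients are classical. The use of lattices for the symplectic Hecke ring over a number field goes back to Shimura [9]. Over $\mathbb Q$, Proposition 4.2 is a lattice version of the block triangular representatives with a rank condition in Andrianov [1, Chapter 3]. The operators $\widetilde T_j$, and the idea that they complete a character sum, are due to Hafner and Walling. The argument with transvections in §6 is the standard one; see [2, Chapter III] and, for local rings, [6]. Our contribution is to combine these into a direct proof. We assume only basic facts about lattices over Dedekind domains, and no result of [3] or [5]. Dyadic primes need no separate treatment.

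## 2. Definitions, isomorphisms, and lattice coefficients.

Let $\mathbb K$ be a totally real field with ring of integers $\mathcal O$, different $\partial$, norm $N$ and trace $\operatorname{Tr}$. Fix a degree $n$ and an integral weight $k$. Ideals are nonzero fractional ideals, lattices have full rank, and vectors are columns. On $\mathbb K^n\oplus\mathbb K^n$ put
$$\langle(x,y),(x',y')\rangle={}^txy'-{}^tyx'.$$
Let $G$ be the group of matrices $g$ that multiply this form by a totally positive scalar $\nu(g)$. It acts on functions on the product of $[\mathbb K:\mathbb Q]$ Siegel half-spaces of degree $n$ by
$$(f|g)(\tau)=N(\nu(g))^{nk/2}N(\det(C\tau+D))^{-k}f\big((A\tau+B)(C\tau+D)^{-1}\big),\qquad g=\begin{pmatrix}A&B\\C&D\end{pmatrix}.$$
Write $\sigma$ for the matrix trace and $e\{T\tau\}=\exp\big(\pi\sqrt{-1}\operatorname{Tr}\sigma(T\tau)\big)$.

For a lattice $\Lambda$ on $\mathbb K^n$, let $\Lambda^\#=\{y:{}^ty\Lambda\subseteq\mathcal O\}$. Let $\det\Lambda$ be the ideal generated by the determinants of $n$-tuples from $\Lambda$. For an ideal $\mathcal J$ set
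$$L(\Lambda,\mathcal J)=\Lambda\oplus\mathcal J^{-1}\partial\Lambda^\#.$$
Call a lattice $M$ on $\mathbb K^{2n}$ *$\mathcal J$-self-dual* if
$$M=\{v:\langle v,M\rangle\subseteq\mathcal J^{-1}\partial\}.$$
The lattice $L(\Lambda,\mathcal J)$ is $\mathcal J$-self-dual. If $M$ is $\mathcal J$-self-dual, then $M$ determines $\mathcal J$, and $g^{-1}M$ is $\nu(g)\mathcal J$-self-dual.

Call $\Lambda$ *diagonal* if $\Lambda=\mathcal I_1\oplus\cdots\oplus\mathcal I_n$ in the standard coordinates. For such $\Lambda$, let $\Gamma(\Lambda,\mathcal J)$ be the stabilizer of $L(\Lambda,\mathcal J)$ in $G$. Written out entry by entry, this is the group $\Gamma(\mathcal I_1,\ldots,\mathcal I_n;\mathcal J)$ of [3]. A modular form for it is an invariant function with a Fourier expansion $f(\tau)=\sum_Tc_f(T)e\{T\tau\}$ over totally positive semi-definite symmetric $T$.

Suppose $g^{-1}L(\Lambda,\mathcal J)=L(\Lambda',\mathcal J')$. Then $f\mapsto f|g$ is an isomorphism between the two spaces of forms, which we call *transport*. It does not depend on $g$, because $g$ is unique up to left multiplication by $\Gamma(\Lambda,\mathcal J)$. A composite of transports is a transport. The identifications in [3] are the transports for the following changes of data:

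- $U_\ell(\alpha)$ replaces $\mathcal I_\ell$ by $\alpha\mathcal I_\ell$, for $\alpha\in\mathbb K^\times$.
- $V_\ell(\mathcal Q)$ replaces $\mathcal I_\ell,\mathcal I_{\ell+1}$ by $\mathcal Q\mathcal I_\ell,\mathcal Q^{-1}\mathcal I_{\ell+1}$.
- $W(\alpha)$ replaces $\mathcal J$ by $\alpha\mathcal J$, for $\alpha\gg0$. Here one can take $g=\operatorname{diag}(I,\alpha I)$.

**Definition.** An element $F$ of $\mathcal M_k$ has a component $f_{\Lambda,\mathcal J}$, a form for $\Gamma(\Lambda,\mathcal J)$, for every diagonal $\Lambda$ and every $\mathcal J$. The components correspond to one another under $U_\ell$, $V_\ell$ and $W$. Also $f_{\mathcal I\Lambda,\mathcal J}=f_{\Lambda,\mathcal I^2\mathcal J}$, the two groups being equal.

Now let $\Omega=\bigoplus\mathcal I_ix_i$ be a lattice on an $n$-dimensional space with quadratic form $Q(x)=B(x,x)$. When $k$ is odd the space is oriented: we fix a class of bases modulo changes of totally positive determinant, and take $(x_i)$ in that class. We give $\mathbb K^n$ its standard orientation. One says that $\Omega^{\mathcal J}$ is *even integral* if $Q(\Omega)\subseteq2\mathcal J^{-1}$.

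**Definition.** With $f$ the component of $F$ at $(\mathcal I_1\oplus\cdots\oplus\mathcal I_n,\mathcal J)$, put
$$c_F(\Omega^{\mathcal J})=N(\mathcal I_1\cdots\mathcal I_n)^kN(\mathcal J)^{nk/2}\,c_f\big((B(x_i,x_h))_{i,h}\big).$$

This is zero unless $\Omega^{\mathcal J}$ is even integral, since $f$ is invariant under translation by symmetric matrices with $(i,h)$ entry in $\mathcal I_i\mathcal I_h\mathcal J\partial^{-1}$. Directly from the definitions,
$$c_F\big((\mathcal I\Omega)^{\mathcal J}\big)=c_F\big(\Omega^{\mathcal I^2\mathcal J}\big).\tag{2.1}$$

## 3. Eigenspaces and functions of lattices.

Let $S_\ell(\mathcal Q)$ be the transport that replaces $\mathcal I_\ell$ by $\mathcal Q^{-1}\mathcal I_\ell$. With $\mathcal B=\mathcal I_\ell^2\mathcal J\partial^{-1}$, it is given in the coordinates $\ell,n+\ell$ by any matrix
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\begin{pmatrix}\mathcal Q&\mathcal Q^{-1}\mathcal B\\\mathcal Q\mathcal B^{-1}&\mathcal Q^{-1}\end{pmatrix},\qquad ad-bc=1.$$
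To find such a matrix, choose $a$ and $c$ so that the integral ideals $a\mathcal Q^{-1}$ and $c\mathcal Q^{-1}\mathcal B$ are coprime.

**Definition.** For a character $\chi$ of the ideal class group, $\mathcal M_k(\chi)$ consists of the $F\in\mathcal M_k$ with $F|S_\ell(\mathcal Q)=\chi(\mathcal Q)F$ for all $\ell$ and $\mathcal Q$. That is, $S_\ell(\mathcal Q)$ sends each component to $\chi(\mathcal Q)$ times the component at the new data.

For any lattice $\Omega$ on $\mathbb K^n$ and any symmetric matrix $Y$ over $\mathbb K$, put
$$L(\Omega,\mathcal J,Y)=\begin{pmatrix}I&-Y\\0&I\end{pmatrix}L(\Omega,\mathcal J),\qquad\kappa(\Omega,\mathcal J)=\chi(\det\Omega)N(\det\Omega)^kN(\mathcal J)^{nk/2}.$$

**Proposition 3.1.** *Let $F\in\mathcal M_k(\chi)$. The rule*
$$\Phi\big(g^{-1}L(\Lambda,\mathcal J)\big)=\chi(\det\Lambda)^{-1}f_{\Lambda,\mathcal J}|g\qquad(g\in G,\ \Lambda\text{ diagonal})$$
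*is well defined, and so satisfies $\Phi(g^{-1}M)=\Phi(M)|g$. The $T$th Fourier coefficient of $\Phi(L(\Omega,\mathcal J,Y))$ is*
$$\kappa(\Omega,\mathcal J)^{-1}\,c_F(\Omega^{\mathcal J})\,e\{TY\},\tag{3.1}$$
*where $\Omega$ carries the form $Q(x)={}^txTx$.*

*Proof.* Put $\varphi_{\Lambda,\mathcal J}=\chi(\det\Lambda)^{-1}f_{\Lambda,\mathcal J}$. By hypothesis, the maps $W(\alpha)$ and $S_\ell(\mathcal Q)$ carry these functions exactly to one another. Suppose $g^{-1}L(\Lambda,\mathcal J)=g'^{-1}L(\Lambda',\mathcal J')$. Then $\mathcal J'=\alpha\mathcal J$ with $\alpha=\nu(g)/\nu(g')\gg0$. So the transport given by $gg'^{-1}$ is the composite of $W(\alpha)$ and the $S_\ell(\mathcal I_\ell\mathcal I_\ell'^{-1})$. Hence $\varphi_{\Lambda,\mathcal J}|g=\varphi_{\Lambda',\mathcal J'}|g'$.

Next write $\Omega=\bigoplus\mathcal I_ix_i=C\Omega_0$, where $\Omega_0=\bigoplus\mathcal I_i$ is diagonal, $C=(x_1\cdots x_n)$, and $\det C\gg0$ if $k$ is odd. Then $L(\Omega,\mathcal J)=\operatorname{diag}(C,{}^tC^{-1})L(\Omega_0,\mathcal J)$, so
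$$\Phi(L(\Omega,\mathcal J,Y))(\tau)=N(\det C)^{-k}\varphi_{\Omega_0,\mathcal J}\big(C^{-1}(\tau+Y)\,{}^tC^{-1}\big).$$
With $f=f_{\Omega_0,\mathcal J}$, the $T$th coefficient of this is
$$N(\det C)^{-k}\chi(\det\Omega_0)^{-1}c_f({}^tCTC)\,e\{TY\}.$$
This equals (3.1), since ${}^tCTC$ is the Gram matrix of the $x_i$ and $\det\Omega=\det C\cdot\det\Omega_0$. $\square$

In particular, $c_F(\Omega^{\mathcal J})$ does not depend on the choice of the $\mathcal I_i$ and $x_i$.

## 4. Hecke operators as sums over lattices.

Fix a prime ideal $\mathcal P$, and put $q=N(\mathcal P)$ and $\mathbb F=\mathcal O/\mathcal P$. Let $\Lambda$ be diagonal, $L=L(\Lambda,\mathcal J)$ and $\Gamma=\Gamma(\Lambda,\mathcal J)$. For $0\le\ell\le n$, let $\Lambda_\ell$ be obtained from $\Lambda$ by multiplying its first $\ell$ ideals by $\mathcal P$.

**Definition.** The components of $F|T_\ell(\mathcal P^2)$ and $F|T(\mathcal P)$ at $(\Lambda,\mathcal J)$ are, respectively,
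$$\sum_\gamma f_{\Lambda_\ell,\mathcal J}|\gamma\qquad\text{and}\qquad q^{n(k-n-1)/2}\sum_\gamma f_{\Lambda,\mathcal P\mathcal J}|\gamma.$$
In each sum $\gamma$ runs over $(\Gamma'\cap\Gamma)\backslash\Gamma$, where $\Gamma'$ is the group of the form being summed.

For $\epsilon\in\{0,1\}$, let $\mathcal X_\epsilon$ be the set of $\mathcal P^\epsilon\mathcal J$-self-dual lattices contained in $\mathcal P^{-1}L$. For such a lattice put
$$\rho(M)=\dim_{\mathbb F}(M+L)/L.$$

**Proposition 4.1.** *For $F\in\mathcal M_k(\chi)$, the two components above are*
$$\chi(\mathcal P^\ell\det\Lambda)\sum_{M\in\mathcal X_0,\ \rho(M)=\ell}\Phi(M)\qquad\text{and}\qquad q^{n(k-n-1)/2}\chi(\det\Lambda)\sum_{M\in\mathcal X_1}\Phi(M).$$

*Proof.* Let $M_0$ be $L(\Lambda_\ell,\mathcal J)$ in the first case and $L(\Lambda,\mathcal P\mathcal J)$ in the second. It belongs to the set being summed over, and by Lemma 6.1 that set is one $\Gamma$-orbit. The stabilizer of $M_0$ is $\Gamma'\cap\Gamma$, so $\gamma^{-1}M_0$ runs once through the set. Now use the definition of $\Phi$. $\square$

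These sets of lattices depend $G$-equivariantly on $L$. Hence the new components obey the same relations as the old ones, and the operators preserve $\mathcal M_k(\chi)$.

To list the lattices we use adapted coordinates. The Invariant Factor Theorem [8, 81:11] says that any two lattices on $\mathbb K^n$ can be written as $\bigoplus\mathcal I_ix_i$ and $\bigoplus\mathcal A_i\mathcal I_ix_i$, with uniquely determined ideals $\mathcal A_1\supseteq\cdots\supseteq\mathcal A_n$. So when $\mathcal P\Lambda\subseteq\Omega\subseteq\mathcal P^{-1}\Lambda$ we can write, with new ideals $\mathcal I_i$,
$$\Lambda=\bigoplus\mathcal I_ix_i,\qquad\Omega=\bigoplus\mathcal P^{a_i}\mathcal I_ix_i,\qquad a_i\in\{1,0,-1\}.$$
Let $r_0,m_1,r_2$ be the numbers of $a_i$ equal to $1,0,-1$ respectively. Rescale the $x_i$ so that $\operatorname{ord}_{\mathcal P}\mathcal I_i=0$, and put $\mathcal B_{ih}=\mathcal I_i\mathcal I_h\mathcal J\partial^{-1}$.

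Whenever $\Omega$ is fixed, we take matrix entries relative to $(x_i)$ in the first copy of $\mathbb K^n$ and the dual basis in the second. This change of coordinates preserves $\langle\ ,\ \rangle$, the symmetry of $Y$, and $\sigma(TY)$. It turns $T$ into the Gram matrix of the $x_i$.

Finally, fix $\lambda,\delta\in\mathbb K$ with $\operatorname{ord}_{\mathcal P}\lambda=\operatorname{ord}_{\mathcal P}\mathcal J$ and $\operatorname{ord}_{\mathcal P}\delta=\operatorname{ord}_{\mathcal P}(\mathcal P\partial)$.

**Proposition 4.2.** *The lattices $M=L(\Omega,\mathcal P^\epsilon\mathcal J,Y)$ run once through $\mathcal X_\epsilon$ as $\Omega$ varies subject to $\mathcal P^{1-\epsilon}\Lambda\subseteq\Omega\subseteq\mathcal P^{-1}\Lambda$, and the entries $y_{ih}=y_{hi}$ $(i\le h)$ of $Y$ vary independently over representatives of*
$$\mathcal P^{\max(a_i,a_h)+\epsilon-1}\mathcal B_{ih}\,\big/\,\mathcal P^{a_i+a_h+\epsilon}\mathcal B_{ih}.\tag{4.1}$$
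*When $\epsilon=0$, let $Z$ be the symmetric $m_1\times m_1$ matrix over $\mathbb F$ obtained by reducing $(\delta\lambda^{-1}y_{ih})_{a_i=a_h=0}$. Then*
$$n-\rho(M)=m_1-\operatorname{rank}Z.$$

The group (4.1) has order $q^{1+\min(a_i,a_h)}$. When it is trivial we take $y_{ih}=0$. With this choice,
$$y_{ih}\in\mathcal B_{ih}\quad\text{unless}\quad\epsilon=a_i=a_h=0.\tag{4.2}$$

*Proof.* Put $\mathfrak a=\mathcal P^{-\epsilon}\mathcal J^{-1}\partial$. Given $M\in\mathcal X_\epsilon$, let $\Omega=\{x:(x,0)\in M\}$, and let $\Pi$ be the projection of $M$ to the second copy of $\mathbb K^n$. By self-duality, $x\in\Omega$ if and only if ${}^tx\Pi\subseteq\mathfrak a$. Thus $\Pi=\mathfrak a\Omega^\#$. Since $\Pi$ is projective, the projection has a section, and so
$$M=\{(x-Yy,y):x\in\Omega,\ y\in\Pi\}$$
for some matrix $Y$. Two matrices give the same $M$ exactly when their difference maps $\Pi$ into $\Omega$. This means that their entries agree modulo $\mathcal P^{a_i+a_h+\epsilon}\mathcal B_{ih}$.

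For $y,y'\in\Pi$ we have
$${}^ty(Y-{}^tY)y'=\langle(-Yy,y),(-Yy',y')\rangle\in\mathfrak a.$$
So $Y-{}^tY$ maps $\Pi$ into $\Omega$, and we may replace $y_{hi}$ by $y_{ih}$ for $i<h$. Then $Y$ is symmetric and $M=L(\Omega,\mathcal P^\epsilon\mathcal J,Y)$.

Conversely, every lattice of this shape is $\mathcal P^\epsilon\mathcal J$-self-dual. It lies in $\mathcal P^{-1}L$ exactly when
$$\Omega\subseteq\mathcal P^{-1}\Lambda,\qquad\mathcal P^{-\epsilon}\Omega^\#\subseteq\mathcal P^{-1}\Lambda^\#,\qquad Y\Pi\subseteq\mathcal P^{-1}\Lambda.$$
The second condition says $\mathcal P^{1-\epsilon}\Lambda\subseteq\Omega$. The third says $y_{ih}\in\mathcal P^{a_h+\epsilon-1}\mathcal B_{ih}$ for all $i,h$, which by symmetry gives (4.1).

Now let $\epsilon=0$, and consider the image of $M$ in $\mathcal P^{-1}L/L\cong\mathbb F^n\oplus\mathbb F^n$. The image of $\Omega\oplus0$ is spanned by the $r_2$ coordinate lines of the first $\mathbb F^n$ with $a_i=-1$. By (4.2), the vectors $(-Yy,y)$ with $y$ in the $h$th summand of $\Pi$ contribute the following.

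- If $a_h=-1$, they contribute nothing.
- If $a_h=0$, they give the multiples of the corresponding column of $Z$, placed in the coordinates of the first $\mathbb F^n$ with $a_i=0$.
- If $a_h=1$, they give a line that projects onto the $h$th coordinate line of the second $\mathbb F^n$.

Hence $\rho(M)=r_2+\operatorname{rank}Z+r_0=n-m_1+\operatorname{rank}Z$. $\square$

## 5. Evaluating the Fourier coefficients.

Let $\beta(m,s)$ be the number of subspaces of $\mathbb F^m$ of dimension $s$, or equivalently of codimension $s$. It is $0$ for $s>m$.

**Definition.** For $1\le j\le n$,
$$\widetilde T_j(\mathcal P^2)=q^{j(k-n-1)}\sum_{\ell=0}^j\beta(n-\ell,j-\ell)\,S_{\ell+1}(\mathcal P)\cdots S_j(\mathcal P)\,T_\ell(\mathcal P^2).$$

Only one character sum has to be computed.

**Proposition 5.1.** *Let $\psi$ be a nontrivial additive character of $\mathbb F$, let $A$ be any $m\times m$ matrix over $\mathbb F$, and let $s\ge0$. Let $\alpha$ be the number of subspaces of codimension $s$ in $\mathbb F^m$ on which ${}^txAx$ vanishes identically. Then, with $Z$ running over all symmetric $m\times m$ matrices,*
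$$\sum_Z\beta(m-\operatorname{rank}Z,s)\,\psi(\sigma(AZ))=q^{(m-s)(m-s+1)/2}\,\alpha.$$

*Proof.* The weight of $Z$ counts the subspaces $\Delta$ of codimension $s$ that contain the columns of $Z$. Interchange the sums and fix $\Delta$. Put $r=m-s$, and choose $C\in GL_m(\mathbb F)$ whose first $r$ columns span $\Delta$. The symmetric $Z$ with columns in $\Delta$ are the matrices $C\operatorname{diag}(Z',0)\,{}^tC$ with $Z'$ symmetric of size $r$. With $A'={}^tCAC$,
$$\sigma(AZ)=\sum_{i\le r}a'_{ii}z'_{ii}+\sum_{i<h\le r}(a'_{ih}+a'_{hi})z'_{ih}.$$
The coefficients of this linear form in $Z'$ are exactly the coefficients of the quadratic form ${}^txAx$ on $\Delta$. So the sum over $Z'$ is $q^{r(r+1)/2}$ if that form vanishes on $\Delta$, and $0$ otherwise. $\square$

Suppose $\mathcal P\Lambda\subseteq\Omega\subseteq\mathcal P^{-1}\Lambda$, with $\Lambda^{\mathcal J}$ and $\Omega^{\mathcal J}$ both even integral. On $\Lambda\cap\Omega$, the value of $\frac12\lambda Q$ modulo $\mathcal P$ is unchanged by adding a vector of $\mathcal P\Lambda$ or of $\mathcal P\Omega$. It therefore defines a quadratic form on $(\Lambda\cap\Omega)/\mathcal P(\Lambda+\Omega)$. After localizing at $\mathcal P$, the $x_i$ with $a_i=0$ give a basis of this space. Let $\alpha_j(\Omega,\Lambda)$ be the number of its subspaces of codimension $n-j$ that are totally isotropic, meaning that the quadratic form vanishes on them.

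**Theorem 5.2** (Caulk–Walling). *Let $F\in\mathcal M_k(\chi)$, and let $\Lambda^{\mathcal J}$ be even integral.*

*(1) For $1\le j\le n$, the coefficient of $F|\widetilde T_j(\mathcal P^2)$ at $\Lambda^{\mathcal J}$ equals*
$$\sum_{\mathcal P\Lambda\subseteq\Omega\subseteq\mathcal P^{-1}\Lambda}q^{E_j}\chi(\mathcal P)^{e_j}\alpha_j(\Omega,\Lambda)\,c_F(\Omega^{\mathcal J}).$$
*Here $r_0,m_1,r_2$ are the multiplicities of $\mathcal P,\mathcal O,\mathcal P^{-1}$ among the invariant factors of $\Omega$ in $\Lambda$, $r_1=m_1-n+j$, and*
$$e_j=r_2-r_0+j=2r_2+r_1,\qquad E_j=ke_j+r_0(r_0+m_1+1)+\frac{r_1(r_1+1)}2-j(n+1).$$

*(2) The coefficient of $F|T(\mathcal P)$ at $\Lambda^{\mathcal J}$ equals*
$$\sum_{\mathcal P\Lambda\subseteq\Omega\subseteq\Lambda}q^{k(n-r)+r(r+1)/2-n(n+1)/2}\,\chi(\mathcal P)^{n-r}\,c_F(\Omega^{\mathcal J\mathcal P^{-1}}),$$
*where $r$ is the multiplicity of $\mathcal P$ among the invariant factors of $\Omega$ in $\Lambda$.*

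In both sums, $\Omega$ inherits its quadratic form and orientation from $\mathbb K\Lambda$. Terms whose scaled lattice is not even integral are zero.

*Proof.* Choose coordinates, compatible with the orientation, in which $\Lambda$ is diagonal. Let $T$ be the matrix of $Q$. In each part we want $N(\det\Lambda)^kN(\mathcal J)^{nk/2}$ times the $T$th coefficient of the component at $(\Lambda,\mathcal J)$.

For a fixed $\Omega$, write in adapted coordinates
$$\tfrac12Q\Big(\sum\xi_ix_i\Big)=\sum_{i\le h}u_{ih}\xi_i\xi_h.$$
Then
$$e\{TY\}=\prod_{i\le h}\exp\big(2\pi\sqrt{-1}\operatorname{Tr}(u_{ih}y_{ih})\big).\tag{5.1}$$
Since $\Lambda^{\mathcal J}$ is even integral, $u_{ih}\mathcal B_{ih}\subseteq\partial^{-1}$. So every factor with $y_{ih}\in\mathcal B_{ih}$ equals $1$.

(1) The operators $S_{\ell+1}(\mathcal P),\ldots,S_j(\mathcal P)$ contribute $\chi(\mathcal P)^{j-\ell}$. Also, $\beta(n-\ell,n-j)$ equals $\beta(n-\ell,j-\ell)$ for $\ell\le j$ and is $0$ for $\ell>j$. By Proposition 4.1, the component of $F|\widetilde T_j(\mathcal P^2)$ is therefore
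$$q^{j(k-n-1)}\chi(\mathcal P^j\det\Lambda)\sum_{M\in\mathcal X_0}\beta(n-\rho(M),n-j)\,\Phi(M).$$
By Proposition 4.2 and (3.1), the coefficient we want is
$$q^{j(k-n-1)}\chi(\mathcal P)^j\sum_\Omega\frac{\kappa(\Lambda,\mathcal J)}{\kappa(\Omega,\mathcal J)}\,c_F(\Omega^{\mathcal J})\sum_Y\beta(m_1-\operatorname{rank}Z,n-j)\,e\{TY\}.\tag{5.2}$$
The quotient of the $\kappa$'s is $(\chi(\mathcal P)q^k)^{r_2-r_0}$, since $\det\Omega=\mathcal P^{r_0-r_2}\det\Lambda$.

Fix $\Omega$ with $\Omega^{\mathcal J}$ even integral. By (4.1), each symmetric $Z$ arises from $q^{r_0(r_0+1)+r_0m_1}$ matrices $Y$. Multiplication by $\delta$ identifies $\mathcal P^{-1}\partial^{-1}/\partial^{-1}$ with $\mathbb F$. So the rule
$$\psi(\delta z)=\exp(2\pi\sqrt{-1}\operatorname{Tr}z)\qquad(z\in\mathcal P^{-1}\partial^{-1})$$
defines a character of $\mathbb F$, which is nontrivial by the definition of $\partial$.

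Let $A$ be the upper triangular matrix with entries $\lambda u_{ih}$ modulo $\mathcal P$, for $a_i=a_h=0$. By (4.2) and (5.1), $e\{TY\}=\psi(\sigma(AZ))$. Moreover ${}^txAx$ is the quadratic form on $(\Lambda\cap\Omega)/\mathcal P(\Lambda+\Omega)$. By Proposition 5.1, the sum over $Y$ in (5.2) is
$$q^{r_0(r_0+m_1+1)+r_1(r_1+1)/2}\,\alpha_j(\Omega,\Lambda).$$
Substituting this in (5.2) gives (1).

(2) Apply Proposition 4.2 with $\epsilon=1$, writing the lattice there as $\Omega'=\mathcal P^{-1}\Omega$ with $\mathcal P\Lambda\subseteq\Omega\subseteq\Lambda$. By Proposition 4.1 and (3.1), the coefficient is
$$q^{n(k-n-1)/2}\sum_{\Omega'}\frac{\kappa(\Lambda,\mathcal J)}{\kappa(\Omega',\mathcal P\mathcal J)}\,c_F\big((\Omega')^{\mathcal P\mathcal J}\big)\sum_Ye\{TY\}.$$
Of the exponents $a_i$ of $\Omega'$, exactly $r$ are $0$ and the rest are $-1$. So the quotient of the $\kappa$'s is $(\chi(\mathcal P)q^k)^{n-r}q^{-nk/2}$. There are $q^{r(r+1)/2}$ matrices $Y$, and each has $e\{TY\}=1$ by (4.2). Finally, $c_F((\Omega')^{\mathcal P\mathcal J})=c_F(\Omega^{\mathcal J\mathcal P^{-1}})$ by (2.1). $\square$

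**Remark.** In the arXiv text of [3], Theorem 5.2(2) describes $r$ as the multiplicity of $\mathcal O$. This is a misprint for $\mathcal P$. Proposition 4.3 there defines $r$ as we do, and only this reading gives the term $\Omega=\mathcal P\Lambda$ the factor $1$ for which $T(\mathcal P)$ is normalized. For $\mathbb K=\mathbb Q$ and $n=1$, our reading gives Hecke's formula $c(pm)+p^{k-1}c(m/p)$, while the other gives $p^{k-1}c(pm)+c(m/p)$.

## 6. Lemma on orbits of self-dual lattices.

We keep the notation of §4.

**Lemma 6.1.** *The group $\Gamma$ acts transitively on $\{M\in\mathcal X_0:\rho(M)=\ell\}$ for each $\ell$, and on $\mathcal X_1$.*

*Proof.* Clearly $\Gamma$ preserves these sets. Choose $c\in\mathcal J\partial^{-1}$ outside $\mathcal P\mathcal J\partial^{-1}$, and put $[v,w]=c\langle v,w\rangle$. This form is $\mathcal O$-valued on $L$. It induces a perfect alternating form on $\overline L=L/\mathcal P^{2-\epsilon}L$, a free module over the local ring $R=\mathcal O/\mathcal P^{2-\epsilon}$. Call a tuple $(v_1,\ldots,v_\ell)$ in $\overline L$ a *frame* if its members are pairwise orthogonal and linearly independent modulo $\mathcal P$.

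*Each $M\in\mathcal X_\epsilon$ is determined by a frame of length $\rho(M)$.* Self-duality and $M\subseteq\mathcal P^{-1}L$ give $\mathcal P^{1-\epsilon}L\subseteq M$. So $M$ agrees with $L$ away from $\mathcal P$, and for this step we localize at $\mathcal P$, with uniformizer $\varpi$.

Choose $v_i\in\varpi M\subseteq L$ so that the $\varpi^{-1}v_i$ give a basis of $(M+L)/L$. The $v_i$ are independent modulo $\varpi L$, and $[v_i,v_h]\in\varpi^{2-\epsilon}\mathcal O_{\mathcal P}$. So they reduce to a frame. We have
$$M=(M\cap L)+\sum_i\mathcal O_{\mathcal P}\,\varpi^{-1}v_i,$$
and hence, by self-duality,
$$M\cap L=\{v\in L:[v,v_i]\in\varpi^{1-\epsilon}\mathcal O_{\mathcal P}\text{ for all }i\}.$$
These two formulas recover $M$ from the $v_i$ modulo $\varpi^{2-\epsilon}L$. When $\epsilon=1$, self-duality also says that $\varpi M/\varpi L$ is its own orthogonal complement in $L/\varpi L$, so $\rho(M)=n$. It now suffices to prove the following.

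*The group $\Gamma$ is transitive on frames of a given length.* For $z$ in the global lattice $L$ and $b\in\mathcal O$, the transvection $x\mapsto x+b[x,z]z$ lies in $\Gamma$. So every transvection of $\overline L$ is induced by an element of $\Gamma$. If $v,w\in\overline L$ and $[v,w]$ is a unit, then the transvection with $z=w-v$ and $b=[v,w]^{-1}$ sends $v$ to $w$. It fixes every vector orthogonal to both.

Let $(v_i)$ and $(v_i')$ be frames with $v_i=v_i'$ for $i<m$. A frame extends to a basis and the form is perfect. So there are $w_1,w_2$ orthogonal to $v_1,\ldots,v_{m-1}$ with $[v_m,w_1]=[v_m',w_2]=1$. Since $R$ is local, one of $w_1$, $w_2$, $w_1+w_2$ pairs to a unit with both $v_m$ and $v_m'$. Call it $w$. Two transvections now send $v_m\mapsto w\mapsto v_m'$ and fix $v_1,\ldots,v_{m-1}$. Induction on $m$ completes the proof. $\square$
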